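\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\bf #1.}}{\hfill\rule{.5em}{1em}\medskip}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\CP{{\mathbb{CP}}}
\def\ocp{\overline{\mathbb{CP}}_2}

\begin{document}
\sloppy
\title{Four-Manifolds, Blow-Ups,\\ and Almost-Einstein Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A compact complex surface $X$ with ample canonical bundle carries a
K\"ahler-Einstein metric. Its blow-ups $X\# k\ocp$ do not, and it is a basic
open problem whether they can ever carry an Einstein metric of some other kind.
The purpose of this article is to show that one-point blow-ups can come
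arbitrarily close to doing so, in a very strong sense.

The known obstruction comes from Seiberg-Witten theory. If $M$ is a compact
oriented $4$-manifold with $b_+\geq 2$, LeBrun \cite{lebeta} defines $\beta^2(M)$
as the maximum of the intersection form on the convex hull of the monopole
classes, and shows that $\beta^2(X\# k\ocp)=c_1^2(X)$. His curvature estimates
\cite{lric,lebeta} imply that every metric on $M$ satisfies
\begin{equation}\label{twothirds}
\frac{1}{4\pi^2}\int_M\left(\frac{s^2}{24}+2|W_+|^2\right)d\mu\geq \frac23\,\beta^2(M).
\end{equation}
The left-hand side equals $(2\chi+3\tau)(M)+\frac{1}{8\pi^2}\int|\mathring r|^2d\mu$,
where $\mathring r$ is the trace-free part of the Ricci tensor $r$. It follows
that $X\# k\ocp$ has no Einstein metric when $k>c_1^2(X)/3$.

For a K\"ahler-Einstein metric, the left-hand side of \eqref{twothirds} is
exactly $\beta^2$. One might therefore hope to raise the constant from $\frac23$
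to $1$ for Einstein metrics, by means of further Weitzenb\"ock formulas whose
error terms involve $\mathring r$ and its derivatives. This would exclude
every blow-up. Our main result shows that no such estimate can hold with an
error controlled by a Sobolev norm of the Einstein defect.

\begin{main}\label{A}
There are simply connected complex surfaces $X_j$, with ample canonical bundle
and $b_+\geq 2$, and metrics $g_j$ on the one-point blow-ups $M_j=X_j\#\ocp$, such that
$$\lim_{j\to\infty}\big\|\nabla^m(r+6g_j)\big\|_{L^p(M_j,g_j)}=0
\qquad\text{for all } m\geq 0,\ \ 1<p\leq\infty .$$
Moreover, $g_j$ is exactly Einstein outside a single shell $S^3\times[0,1]$,
on which its curvature is bounded independently of $j$. In particular,
$$\frac{1}{4\pi^2}\int_{M_j}\left(\frac{s^2}{24}+2|W_+|^2\right)d\mu=\beta^2(M_j)-1+o(1).$$
\end{main}

Note that these norms are not divided by the volume, which tends to infinity.
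If one asks only for pointwise smallness, one can instead keep the geometry
uniformly bounded everywhere, and can work on the surfaces whose own
Einstein metrics are known to be unique \cite{lmo}.

\begin{main}\label{B}
There are constants $C_m$ with the following property. Let
$X=\CC{\mathcal H}_2/\Gamma$ be a compact complex-hyperbolic surface with
injectivity radius $\rho\geq C_0$. Then $X\#\ocp$ carries a metric $g$ with
curvature bounded by $C_0$, injectivity radius at least $1/C_0$, and
$$|\nabla^m(r+6g)|\leq C_m/\rho\qquad\text{for all } m\geq 0 .$$
\end{main}

By residual finiteness, every compact complex-hyperbolic surface has finite
covers with $\rho$ as large as we like.

It should be said plainly that these theorems fall short of producing an exact
Einstein metric on a compact blow-up. That problem remains open, and the
remaining difficulty is described in \S\ref{conclusion}.

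Both theorems rest on a complete Einstein metric on the blow-up of the $4$-ball,
constructed in Theorem \ref{core}. At infinity it is asymptotic to the double
cover of the Cheng-Yau metric \cite{chengyau} on a tube around the real sphere in
the affine quadric. Thus the exceptional sphere in $M_j$ arises by branching
along a large {\em Lagrangian} sphere in a K\"ahler-Einstein orbifold.

Finally, several debts should be acknowledged. The idea of smoothing a branched
cover by means of a cohomogeneity-one Einstein model is due to Fine and
Premoselli \cite{fp}, following Gromov and Thurston \cite{gt}. The double cover
of the end of the quadric is Rossi's example \cite{rossi}. Hitchin \cite{hit}
found Einstein metrics on the ball with ends of this kind, and Dancer and
Strachan \cite{ds} analyzed the invariant K\"ahler-Einstein metrics. Complete
triaxial Einstein metrics on the blown-up ball have been observed numerically by
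Wang \cite{wang}. The slow deformation used for Theorem \ref{B} is an analog of
the slow change of cusp shape that appears in Dehn filling \cite{anderson,bamler}.

\section{Rudiments of Cohomogeneity-One Geometry}

Let $\sigma_1,\sigma_2,\sigma_3$ be left-invariant $1$-forms on $SU(2)$ with
$d\sigma_1=\sigma_2\wedge\sigma_3$, and cyclically. The dual vector fields then
have period $4\pi$. Consider a metric
\begin{equation}\label{ansatz}
g=dt^2+a^2\sigma_1^2+b^2\sigma_2^2+c^2\sigma_3^2 ,
\end{equation}
and write $(a_1,a_2,a_3)=(a,b,c)$. For $\{i,j,k\}=\{1,2,3\}$, set
$$L_i=\frac{a_i'}{a_i},\qquad R_i=\frac{a_i}{a_ja_k},\qquad V=abc,\qquad H=\frac{V'}{V}=\sum L_i .$$
The orbits have Ricci eigenvalues $r_i=\frac12[R_i^2-(R_j-R_k)^2]$. The Ricci
tensor of $g$ is diagonal, with eigenvalues
\begin{equation}\label{ricci}
-H'-\sum L_i^2\qquad\text{and}\qquad r_i-L_i'-HL_i,\quad i=1,2,3.
\end{equation}
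Thus $r=-6g$ if and only if $(L,R)$ solves the autonomous system
\begin{equation}\label{system}
L_i'=-HL_i+r_i+6,\qquad R_i'=(2L_i-H)R_i ,
\end{equation}
together with the constraint
\begin{equation}\label{constraint}
H'+\sum L_i^2-6=0 .
\end{equation}
By the Bianchi identity, $V^2$ times the left-hand side of \eqref{constraint} is
constant along any solution of \eqref{system}.

Two stationary points $(L;R)$ of \eqref{system} will concern us:
$$P_\RR=(\sqrt2,\sqrt2,\sqrt2;\,0,0,0),\qquad P_\CC=(2,1,1;\,2,0,0).$$
The first is a sink, since the linearization there has eigenvalues
$-\sqrt2$, $-3\sqrt2$, $-6\sqrt2$. At the second, the eigenvalues are
$2,-2,-2,-4,-6,-8$. Any solution which tends to $P_\CC$ therefore does so
exponentially fast, and so has
\begin{equation}\label{asymp}
a\sim 2b_\infty c_\infty e^{2t},\qquad b\sim b_\infty e^t,\qquad c\sim c_\infty e^t ,
\end{equation}
with relative errors which decay exponentially along with all their derivatives.

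\begin{defn}
An Einstein metric \eqref{ansatz} has a {\em complex-hyperbolic end of modulus
$\mu$} if $(L,R)\to P_\CC$ and $c/b\to\mu$ as $t\to\infty$.
\end{defn}

For example, $\CC{\mathcal H}_2$ is given by $a=\frac12\sinh t\cosh t$ and
$b=c=\frac12\sinh t$, and has modulus $1$. Ends with the same modulus are much
closer to each other than \eqref{asymp} would suggest.

\begin{lem}\label{compare}
Suppose that $g$ and $\tilde g$ have complex-hyperbolic ends of the same modulus.
Then, after a translation of $t$ in one of them, the functions
$x_i=\log(a_i/\tilde a_i)$ and all their derivatives are $O(e^{-4t})$.
\end{lem}
\begin{proof}
Translate so that the products $b_\infty c_\infty$ agree. Then $x$ and $x'$ tend
to zero exponentially, by \eqref{asymp}. Subtracting the two systems gives
$$x_i''=-Hx_i'-\tilde L_i\sum x_j'+r_i(R)-r_i(\tilde R),\qquad R_i=\tilde R_i\,e^{x_i-x_j-x_k}.$$
We may regard this as a linear system for $x$. Its coefficients converge
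exponentially to those of the system
$$A''+4A'=0,\qquad B''+4B'=12B,\qquad G''+8G'=-4B,$$
where $A=x_2-x_3$, $B=x_1-x_2-x_3$, and $G=x_1+x_2+x_3$. As a first-order system,
the latter is diagonalizable, with eigenvalues $2,0,0,-4,-6,-8$. By Levinson's
theorem \cite[Chapter 3, \S 8]{cl}, an integrable perturbation of a diagonalizable
constant system has a basis of solutions asymptotic to the exponential ones.
A solution tending to zero is therefore $O(e^{-4t})$. The equations then bound the
higher derivatives.
\end{proof}

\section{An Einstein Metric on the Blown-Up Ball}

Let ${\mathcal O}(-1)$ denote the manifold obtained from $[0,\infty)\times SU(2)$
by collapsing the $\sigma_3$-circles at $t=0$. The goal of this section is the
following.

\begin{thm}\label{core}
The manifold ${\mathcal O}(-1)$ carries a complete metric of the form
\eqref{ansatz}, with $r=-6g$, which has a complex-hyperbolic end of some modulus
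$\mu\in(0,1)$.
\end{thm}

The proof is by shooting. It is convenient to use the variables
$$p=\log ab,\qquad u=\log\frac ab,\qquad y=R_1-R_2=\frac{2\sinh u}{c},\qquad S=R_1+R_2 ,$$
so that $S^2=y^2+4/c^2$. The system \eqref{system} then reads
\begin{eqnarray}
(Vp')'&=&V\,[R_3(S-R_3)+12],\label{eqp}\\
(VL_3)'&=&V\,[\tfrac12(R_3^2-y^2)+6],\label{eqc}\\
(Vu')'&=&V\,y\,(S-R_3).\label{equ}
\end{eqnarray}

\begin{lem}\label{start}
For each $a_0>0$ and $\lambda\geq 0$ there is a smooth Einstein metric
\eqref{ansatz} near the zero section of ${\mathcal O}(-1)$, depending
continuously on $\lambda$, with
$$ab=a_0^2+O(t^2),\qquad c=\tfrac12t+O(t^3),\qquad u=\lambda t^4+O(t^6).$$
If $\lambda=0$, then $u\equiv 0$.
\end{lem}
\begin{proof}
Set $q=\log(2c/t)$, $w=u/t^4$, and $\delta=t\,d/dt$. The equations become
\begin{eqnarray*}
\delta^2p&=&-(\delta p+\delta q)\,\delta p+\cdots\\
\delta(\delta+1)q+\delta p&=&-(\delta p+\delta q)\,\delta q+\cdots\\
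\delta(\delta+8)w&=&16(e^{-2q}-1)w-(\delta p+\delta q)(\delta+4)w+\cdots
\end{eqnarray*}
where the dots denote $t^2$ times analytic functions of $(t^2,p,q,w)$. This is a
regular-singular system whose linear part is triangular and has no positive
indicial root. By the Briot-Bouquet theorem, it has a unique solution analytic in
$t^2$ with $(p,q,w)=(2\log a_0,0,\lambda)$ at $t=0$, and this solution is analytic
in $\lambda$. The constraint \eqref{constraint} holds because its left-hand side
stays bounded while $V\to0$. Finally, the tensors
$$dt^2+\tfrac14t^2\sigma_3^2,\qquad t^2\sigma_3,\qquad \sigma_1^2+\sigma_2^2,\qquad t^4(\sigma_1^2-\sigma_2^2)$$
are smooth on ${\mathcal O}(-1)$, the last because $(\sigma_1+i\sigma_2)^2$ has
weight $\pm4$ under rotation of the fibers. Hence $g$ is smooth.
\end{proof}

From now on, assume that $a_0\geq7$. The letter $C$ will denote various constants
which are independent of both $a_0$ and $\lambda$. The solution is controlled for
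as long as the single quantity $y$ is at most $3$.

\begin{lem}\label{apriori}
Suppose that the solution exists on $(0,T)$, and satisfies $y\leq3$ there. Then,
on this interval:
\begin{enumerate}
\item[\rm(i)] $u,u'\geq0$ and $p',L_3>0$; moreover $p',L_3\geq\frac18$ when $t\geq1$;
\item[\rm(ii)] $R_2\leq 1/c$ and $R_3\leq\min(1/c,1/10)$;
\item[\rm(iii)] $p'\leq13t$ and $\frac12e^{-7t^2}\leq c'\leq(\frac14+7c^2)^{1/2}$;
\item[\rm(iv)] $y<3$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\theta=c^2/ab$, and first work on an initial interval where $\theta\leq1$.
There $R_3=\theta/c\leq S/2$. At $t=0$ we have $Vp'=Vu'=0$ and $VL_3=a_0^2/2$.
Equation \eqref{equ} gives $u,u'\geq0$, so that $0\leq y\leq 3$. Equations
\eqref{eqp} and \eqref{eqc} then give
\begin{equation}\label{push}
(Vp')'\geq12V,\qquad (VL_3)'\geq\tfrac32V .
\end{equation}
Hence $p',L_3>0$. By \eqref{constraint}, $H'\leq6-H^2/3$, and so
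$H\leq3\sqrt2\coth(\sqrt2\,t)$. In particular, $H\leq11$ for $t\geq\frac12$.
Thus $p'$ and $L_3$ both satisfy $f'\geq\frac32-11f$ for $t\geq\frac12$, and (i)
follows.

Next,
$$[V(p'-2L_3)]'=V\,[R_3(S-2R_3)+y^2]\geq0 .$$
Therefore $(\log\theta)'=2L_3-p'\leq a_0^2/V$, or in other words
$(\sqrt\theta)'\leq\frac12a_0^2(ab)^{-3/2}$. Integrating, and using (i), we find that
$$\sqrt\theta\leq\frac1{2a_0}\left(1+\frac{16}3\right)<\frac4{a_0}<1 .$$
So $\theta$ never reaches $1$, and all of the above holds on the whole of $(0,T)$.
Since $R_2=e^{-u}/c$ and $R_3=\theta/c=\sqrt{\theta/ab}\leq4/a_0^2$, we obtain (ii).

Because $S\leq3+2/c$, we have
\begin{equation}\label{cross}
R_3S\leq 3R_3+\frac{2}{ab}\leq\min\left(1,\ \frac3{10}+\frac2{c^2}\right).
\end{equation}
Thus $(Vp')'\leq13V$. As $V$ is increasing, this gives $p'\leq13t$. The lower
bound on $c'$ now follows from $abc'=VL_3\geq a_0^2/2$. The upper bound follows by
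multiplying
$$\frac{c''}{c}=-p'L_3+\tfrac12(R_3^2-y^2)+6\leq7$$
by $2cc'$ and integrating. This proves (iii).

Finally, suppose that $y=3$ at some point. This is an interior maximum, so
$(\log y)'=u'\coth u-L_3$ vanishes there. Using \eqref{eqc}, \eqref{equ}, and
$y\coth u=S$, we then compute that
\begin{eqnarray*}
(\log y)''&=&S^2-SR_3-\frac{L_3^2}{\cosh^2u}+\frac{y^2-R_3^2}2-6\\
&\geq&\Big(9+\frac4{c^2}\Big)-\Big(\frac3{10}+\frac2{c^2}\Big)-\Big(\frac1{4c^2}+7\Big)+\frac92-\frac1{200}-6\ >\ 0
\end{eqnarray*}
at this point. This contradiction proves (iv).
\end{proof}

Let us call a solution {\em tame} if $y\leq3$ on its entire interval of existence.

\begin{lem}\label{dichotomy}
A tame solution exists for all $t>0$, and converges either to $P_\RR$ or to $P_\CC$.
\end{lem}
\begin{proof}
By Lemma \ref{apriori}, the $R_i$, and hence the $r_i$, are bounded away from $t=0$.
Since $H>0$, it follows from \eqref{system} that the $L_i$ cannot blow up in finite
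time. Since $H\geq\frac14$ for $t\geq1$, they are in fact bounded on $[1,\infty)$,
as are all derivatives of $(L,R)$. Moreover $R_2,R_3=O(e^{-t/8})$. Hence
$\xi=\log R_1$ satisfies
$$\xi''+H\xi'=\tfrac32e^{2\xi}-6+O(e^{-t/8}),$$
and the function $E=\frac12(\xi')^2+6\xi-\frac34e^{2\xi}$ satisfies
$$E'=-H(\xi')^2+O(e^{-t/8}).$$
Thus $E$ has a limit in $[-\infty,\infty)$. If this limit is $-\infty$, then
$R_1\to0$. Otherwise $\xi'\in L^2[1,\infty)$. As the higher derivatives of $\xi$
are bounded, $\xi'$ and $\xi''$ then tend to zero, and so $R_1\to2$.

In either case, the $r_i$ converge. The equation $H'=-H^2+\sum r_i+18$ now shows
that $H$ tends to $3\sqrt2$ or to $4$, respectively, and \eqref{system} shows that
$\lim L_i=\lim\,(r_i+6)/H$.
\end{proof}

\begin{lem}\label{bounds}
Every tame solution has $\lambda\leq C$, and satisfies $c/b\leq C/a_0$ for $t\geq1$.
\end{lem}
\begin{proof}
By Lemma \ref{apriori}(iii), we have $|c-t/2|\leq Ct^3$ and $H\leq1/t+C$ on
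$(0,1]$, and also $1/C\leq c(1)\leq C$. Since $\sinh u\leq\frac32c$, it follows that
$u(1)\leq C$.

If $\lambda>0$, equation \eqref{equ} shows that the positive function $z=u'/u$
satisfies
$$z'+z^2+Hz\geq\frac4{c^2}-\frac2{ab}\geq\frac{16}{t^2}-C$$
on $(0,1]$. For a sufficiently large universal constant $C'$, the function
$4/t-C'$ satisfies the opposite strict inequality wherever it is positive. As
$z=4/t+O(t)$ near $0$, we conclude that $z\geq4/t-C'$ on $(0,1]$. Hence
$u(1)\geq e^{-C'}\lambda$, and so $\lambda\leq C$.

For the second claim, note that
$$[V(L_3-L_2)]'=V(R_3-y)(R_3-R_2)\leq3V/c=3ab .$$
Since $ab$ is increasing, this gives $(\log c/b)'\leq(\frac12+3t)/c$. But
$c\geq e^{t/8}/C$ for $t\geq1$, so the right-hand side has integral at most $C$
over $[1,\infty)$. Finally, $b(1)\geq a_0e^{-u(1)/2}$, so that $c(1)/b(1)\leq C/a_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
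Fix $a_0$ so large that $C/a_0<1$ in Lemma \ref{bounds}. Let ${\mathcal A}$ be the
set of $\lambda\geq0$ for which the solution is tame and converges to $P_\RR$.
This set contains $0$, since $R_1=R_2\to0$ when $u\equiv0$. It is bounded, by Lemma
\ref{bounds}. It is also open in $[0,\infty)$, because $P_\RR$ is a sink at which
$y=0$, and because tame solutions satisfy the strict inequality $y<3$.

Hence $\lambda_*=\sup{\mathcal A}$ is finite, and does not belong to
${\mathcal A}$. By continuous dependence, the solution with $\lambda=\lambda_*$ is
nonetheless tame. Lemma \ref{dichotomy} therefore forces it to converge to $P_\CC$,
and Lemma \ref{bounds} shows that its modulus is less than $1$.
\end{proof}

We now fix one such metric, with modulus $\mu$, and call it $g_*$.

\section{Tubes and Branch Curves}

We next find a K\"ahler-Einstein metric with the same end as $g_*$, and then
approximate it by metrics on compact orbifolds. Let
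$$Q=\{z\in\CC^3~|~z\cdot z=1\}$$
be the affine quadric, and let $S^2=Q\cap\RR^3$. Each point of $Q-S^2$ can be
uniquely written as $z=\cosh v\;e_1+i\sinh v\;e_2$, where $v>0$ and
$(e_1,e_2,e_3)\in SO(3)$. Define $v_0$ by $\tanh v_0=\mu$, and set
$$\Omega=\{v<v_0\}=\{z\in Q~|~|z|<\Lambda\},\qquad \Lambda^2=\cosh2v_0 .$$

\begin{lem}\label{tube}
There is at most one complete K\"ahler metric $g_\Omega$ on $\Omega$ with
$r=-6g_\Omega$. Its pull-back to the double cover $(0,v_0)\times SU(2)$ of
$\Omega-S^2$ has a complex-hyperbolic end of modulus $\mu$.
\end{lem}
\begin{proof}
Uniqueness follows from the Schwarz lemma for volume forms \cite{yau,chengyau}.
The metric is therefore invariant under $O(3)$ and under complex conjugation.
Let $\sigma_1,\sigma_2,\sigma_3$ be dual, up to sign, to the rotations of the
$e_1e_2$-, $e_1e_3$- and $e_2e_3$-planes. These rotations move $z$ with velocities
$\pm i\,\partial z/\partial v$, $\pm\cosh v\;e_3$, and $\pm i\sinh v\;e_3$.
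Reflection in $e_3^\perp$ shows that the complex lines spanned by
$\partial z/\partial v$ and $e_3$ are orthogonal. Hence
$$g_\Omega=a^2(dv^2+\sigma_1^2)+f\coth v\;\sigma_2^2+f\tanh v\;\sigma_3^2 ,$$
where $f(v)>0$ and $f(0)=0$. The K\"ahler condition says that $a^2=\dot f$, where
the dot denotes $d/dv$. The volume form determined by the invariant holomorphic
$2$-form of $Q$ is a constant times
$\sinh2v\;dv\wedge\sigma_1\wedge\sigma_2\wedge\sigma_3$. The Einstein condition thus becomes
$$\frac d{dv}\log(f\dot f)=12f+2\coth2v .$$

If $f$ were bounded, $a$ would be bounded near $v_0$, contradicting completeness.
So $f\to\infty$. Since $d(f\dot f)/df=12f^2+O(f)$, we obtain $\dot f=4f^2+O(f)$ and
$\ddot f/\dot f=8f+O(1)$. Setting $dt=a\,dv$, we now read off that
$R_1=a/f\to2$, that $R_2,R_3\to0$, and that $L\to(2,1,1)$. Finally,
$c/b=\tanh v\to\mu$.
\end{proof}

The orbifolds will be built from the pencil of quadrics
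$$S_\eta=\{z\cdot z=\eta w^2\}\subset\CP_3 .$$
Here $S_1$ is the closure of $Q$, while $S_0$ is a cone. Choose a generic sequence
$\ell_1,\ell_2,\ldots$ of unit linear forms on $\CC^3$ which is dense in the unit
sphere. Each of the pencils $f_i=\ell_i(z)/w$ has two base points on the conic
$\{w=z\cdot z=0\}$, and all these points are distinct. For $d\geq3$, let
$\hat S_\eta$ be the blow-up of $S_\eta$ at the base points of $f_1,\ldots,f_d$.
This is the closure of the graph of $(f_1,\ldots,f_d)$ in
$${\mathcal P}=\CP_3\times(\CP_1)^d .$$
Let ${\mathcal H}$ be the hyperplane class of $\CP_3$, and let $F_i$ be the fiber
class of $f_i$. Set $n=2d$, and consider divisors $D$ in the very ample linear
system $|{\mathcal H}+n\sum F_i|$ on ${\mathcal P}$. The two exceptional curves of
$f_i$ have total class ${\mathcal H}-F_i$, so on $\hat S_\eta$ we have
\begin{equation}\label{ample}
K+\tfrac12D=(d-\tfrac32){\mathcal H}+(d-1)\sum F_i ,
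\end{equation}
which is ample.

If $D$ cuts out a normal-crossing curve on $\hat S_1$, we regard $(\hat S_1,D)$ as
an orbifold with isotropy of order $2$ along this curve. The orbifold Aubin-Yau
theorem \cite{aubin,yau2} then provides a K\"ahler-Einstein metric $g_D$ with
$r=-6g_D$. Let us say that $D$ is {\em admissible} if it cuts out smooth curves on
both $\hat S_1$ and $\hat S_0$, and is disjoint from the graph over the closed ball
${\mathbb B}=\{|z|\leq\Lambda\}\subset\CC^3$.

\begin{prop}\label{holes}
The metric $g_\Omega$ exists, and there are admissible divisors $D_d$ such that
$g_{D_d}\to g_\Omega$ in $C^\infty_{loc}(\Omega)$ as $d\to\infty$.
\end{prop}
\begin{proof}
We first use the singular divisor
$$D^\circ=A+\sum_{i=1}^d\{f_i^n=\gamma_i^n\},$$
where $A$ is a generic plane missing ${\mathbb B}$, and the $\gamma_i$ are generic
numbers with $\Lambda<|\gamma_i|<\Lambda+1/d$. This misses ${\mathbb B}$, and has
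normal crossings on $\hat S_1$. Write $g_d=g_{D^\circ}$.

Give $\CP_1$ the hyperbolic orbifold metric $h_i$ with cone angle $\pi$ at the
$n$-th roots of $\gamma_i^n$. Then $f_i$ is a holomorphic map of compact orbifolds,
and the Chern-Lu inequality and maximum principle \cite{yau} give
\begin{equation}\label{schwarz}
f_i^*h_i\leq Cg_d ,
\end{equation}
where $C$ is universal. By symmetry, the disk of radius $|\gamma_i|$ in
$(\CP_1,h_i)$ is a regular right-angled hyperbolic $n$-gon. These polygons exhaust
the hyperbolic plane as $n\to\infty$. By Carath\'eodory's kernel theorem, $h_i$
therefore converges locally uniformly to the Poincar\'e metric $h$ of the disk of
radius $\Lambda$.

Taking $i=1,2,3$ in \eqref{schwarz}, we see that the $g_d$ are uniformly bounded
below on compact subsets of $\Omega$. On the other hand, the Schwarz lemma bounds
the volume form of $g_d$ on any coordinate ball by that of the complete
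complex-hyperbolic metric of the ball. Hence the $g_d$ are locally uniformly
equivalent to a fixed metric. In holomorphic coordinates,
$\psi=\frac16\log\det g_d$ is thus a bounded potential, with bounded complex
Hessian, which solves
\begin{equation}\label{ma}
\det(\psi_{k\bar l})=e^{6\psi}.
\end{equation}
The Evans-Krylov and Schauder estimates now show that every subsequence of the
$g_d$ has a further subsequence converging in $C^\infty_{loc}$ to some
K\"ahler-Einstein metric $g_\infty$. By \eqref{schwarz} and density, we have
$\ell^*h\leq Cg_\infty$ for every unit linear form $\ell$. Each point of
$\partial\Omega$ satisfies $|\ell|=\Lambda$ for some such $\ell$, so $g_\infty$ is
complete. By Lemma \ref{tube}, $g_\infty=g_\Omega$, and the entire sequence converges.

It remains to smooth $D^\circ$, keeping $d$ fixed. By Bertini's theorem there are
admissible divisors whose defining sections ${\mathfrak s}_\nu$ converge to the
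defining section ${\mathfrak s}$ of $D^\circ$. Their K\"ahler-Einstein forms are
$\omega_0+i\partial\bar\partial\varphi_\nu$, where $\varphi_\nu$ is the continuous
$\omega_0$-plurisubharmonic solution of
$$(\omega_0+i\partial\bar\partial\varphi_\nu)^2=e^{6\varphi_\nu}\,|{\mathfrak s}_\nu|^{-1}\,d\mu_0 .$$
Here $\omega_0$ and $d\mu_0$ are a fixed K\"ahler form and a fixed smooth volume
form on $\hat S_1$. Since $D^\circ$ has normal crossings,
$|{\mathfrak s}_\nu|^{-1}\to|{\mathfrak s}|^{-1}$ in $L^p$ for $1<p<2$ \cite{dk}. The
solution of such an equation depends continuously, in $C^0$, on the density in
$L^p$ \cite{glz}. So the $\varphi_\nu$ converge uniformly to the potential of $g_d$.

On coordinate balls in $\Omega$, the corresponding smooth solutions of \eqref{ma}
therefore converge uniformly to a smooth, strictly plurisubharmonic solution.
By Savin's small-perturbation theorem \cite{savin}, they then converge in
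$C^{2,\alpha}_{loc}$, and hence in $C^\infty_{loc}$. A diagonal choice gives $D_d$.
\end{proof}

\section{Blowing Up}

We can now identify the manifolds on which the gluing takes place.

\begin{prop}\label{topology}
If $D$ is admissible, then $\hat S_1$ has a double cover $M$ branched along
$D\cup S^2$, and $M$ is diffeomorphic to $X\#\ocp$, where $X$ is a simply connected
complex surface with ample canonical bundle and $b_+\geq3$.
\end{prop}
\begin{proof}
Let $o\in\hat S_0$ be the vertex. On $\hat S_0-\{o\}$, the class ${\mathcal H}$ is
twice the class of a ruling, and the ruling is not Cartier at $o$. As $n$ is even,
there is therefore a double cover $X\to\hat S_0$ branched along $D$ and at $o$.
Over $o$ it is modeled on $\CC^2\to\CC^2/\pm1$, so $X$ is smooth. Its canonical
class is the pull-back of \eqref{ample}, which is ample, and is represented by an
effective Weil divisor. So $K_X$ is ample, and $b_+(X)=2p_g+1\geq3$.

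The surface $U=\hat S_0-\{o\}$ is a blow-up of a line bundle over $\CP_1$, and so is
simply connected. Since $D$ is smooth with positive self-intersection, Nori's
theorem \cite[Proposition 3.27]{nori}, applied on the resolution of $\hat S_0$,
says that the kernel of $\pi_1(U-D)\to\pi_1(U)$ is Abelian. Hence $\pi_1(U-D)$ is
cyclic, generated by a meridian of the connected curve $D$. Its subgroup of index
$2$ is generated by the square of this meridian, which bounds a disk in $X$. Thus
$X$ is simply connected.

Now $D$ cuts out a smooth curve on $\hat S_\eta$ for all but finitely many $\eta$.
Join $1$ to $0$ by a path in the unit disk which avoids the exceptional values.
Along this path, the vanishing spheres $\sqrt\eta\,S^2$ stay inside ${\mathbb B}$,
and so never meet $D$. Transport along the path therefore gives an
orientation-preserving diffeomorphism of pairs
$$(\hat S_1-S^2,\,D)\cong(U,\,D).$$
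This exhibits $X-\{\mbox{point}\}$ as a double cover of $\hat S_1-S^2$, branched along
$D$ and non-trivial on $\Omega-S^2$. It extends to a cover $M$ which is also
branched along $S^2$. Since $S^2\subset Q$ has self-intersection $-2$, its preimage
has self-intersection $-1$, and so $M\cong X\#\ocp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The preimage of $\Omega$ in $M$ is a copy of ${\mathcal O}(-1)$. By Lemmas
\ref{compare} and \ref{tube}, we may identify it with the domain of $g_*$ in such a
way that
$$|\nabla^m(g_\Omega-g_*)|\leq C_me^{-4t}$$
for large $t$. Let $N_j$ be the shell $\{j\leq t\leq j+1\}$. By Proposition
\ref{holes}, we can choose an admissible divisor $D$ for which
$$\|g_D-g_\Omega\|_{C^{j+2}(N_j,\,g_*)}\leq e^{-4j}.$$
Let $M_j\cong X_j\#\ocp$ be the corresponding double cover. The orbifold metric
$g_D$ pulls back to a smooth K\"ahler-Einstein metric on the complement of the
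exceptional sphere. Define $g_j$ to be $g_*$ where $t\leq j$, to be $g_D$ outside
$\{t\leq j+1\}$, and to be
$$\phi(t-j)\,g_*+[1-\phi(t-j)]\,g_D$$
on $N_j$, where $\phi$ is a fixed cut-off function, equal to $1$ near $0$ and to $0$
near $1$.

Outside $N_j$, the metric $g_j$ is Einstein. The curvature of $g_*$ and all its
derivatives are bounded, as are the derivatives of $dt$. So on $N_j$ the curvature
of $g_j$ is uniformly bounded, and $|\nabla^m(r+6g_j)|\leq C_me^{-4j}$ for
$m\leq j$. Since $N_j$ has volume $O(e^{4j})$ by \eqref{asymp}, we conclude that
$$\|\nabla^m(r+6g_j)\|_{L^p}\leq C_m\,e^{-4j(1-1/p)}\longrightarrow0$$
whenever $p>1$. In particular, $\int|\mathring r|^2d\mu\to0$. The last assertion
now follows from the Gauss-Bonnet formula, because
$$(2\chi+3\tau)(M_j)=c_1^2(X_j)-1=\beta^2(M_j)-1 .$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Set $T=\rho/3$. On a ball of radius $3T$ in $X$, the metric has the form
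\eqref{ansatz}, with coefficients $\tilde a=\frac12\sinh t\cosh t$ and
$\tilde b=\tilde c=\frac12\sinh t$. Translate the radial coordinate of $g_*$ so that
its coefficients $a_i^*$ have $b_\infty c_\infty=\frac1{16}$, as do the $\tilde a_i$.
Let $g$ equal $g_*$ where $t\leq T$, and the original metric outside $\{t\leq2T\}$.
In between, set
$$\log a_i=\phi\log a_i^*+(1-\phi)\log\tilde a_i,\qquad\phi=\phi(t/T-1).$$
A right translation of $SU(2)$, which is isotopic to the identity, carries the
$\sigma_3$-circles to the Hopf circles of $\CC{\mathcal H}_2$. The resulting
manifold is therefore the blow-up $X\#\ocp$.

By \eqref{asymp}, up to errors which are exponentially small with all their
derivatives, we have
$$\log a=2t-\log8,\qquad\log bc=2t-\log16,\qquad\log(c/b)=\phi\log\mu$$
on $[T,2T]$. Hence $(L,R)-P_\CC$ and all its derivatives are $O(1/T)$ there.
It follows that the curvature is uniformly bounded, and \eqref{ricci} gives
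$|\nabla^m(r+6g)|\leq C_m/T$. Finally, outside a fixed compact part of
$({\mathcal O}(-1),g_*)$, the metric $g$ is uniformly bi-Lipschitz to the original
one. Unit balls thus have volume bounded below, and the Cheeger-Gromov-Taylor
estimate \cite{cgt} bounds the injectivity radius.
\end{proof}

\section{Concluding Remarks}\label{conclusion}

The metric $g_j$ of Theorem \ref{A} is K\"ahler-Einstein outside a neighborhood of
the exceptional sphere. The complex structure in question is not that of $X_j$,
however. It induces one of Rossi's CR structures on the boundary of this
neighborhood, and these are classical examples of CR spheres which bound no
complex surface \cite{rossi}. The complex structure thus cannot be extended
inward, even though the Einstein metric very nearly can.

The obvious next step would be to perturb $g_j$ to an exact solution. We have not
been able to do this. The branch curve $D$ moves in a large linear system, so the
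linearized Einstein operator of $g_D$ has a large kernel, and we have no uniform
bound for its inverse even on the complement of that kernel. In Theorem \ref{B}
the exterior is rigid, but the error is spread over a region of enormous volume,
and is not small in $L^2$. A construction which combined the small error of the
first theorem with the rigid exterior of the second would be a natural candidate
for an exact solution.

What the present results do establish is a limit on the opposite strategy.
If non-minimal surfaces of general type never admit Einstein metrics, this cannot
be proved by a universal curvature estimate which is stable under perturbations
of the Einstein equation that are small in the Sobolev norms of Theorem \ref{A}.

\end{document}
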